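\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{corollary}{Corollary}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}

\title{Integer-valued polynomials with prescribed factorizations\\
over Krull, Pr\"ufer and Noetherian domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Let $D$ be a Krull, Pr\"ufer or one-dimensional Noetherian domain with
$\Int(D)\ne D[x]$. We show that every finite non-empty multiset of integers
greater than $1$ is the multiset of lengths of a polynomial in $\Int(D)$, and that
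in fact the divisors of any element of any Krull monoid can be copied into
$\Int(D)$. The same holds for every Noetherian $D$ such that $\Int(D)$ is not
integral over $D[x]$, and for $\Int(S,\Z)$ whenever $|S|\ge2$. It fails for some
Noetherian and for some integrally closed domains with $\Int(D)\ne D[x]$.
We also determine all monadic submonoids of $\Int(\Z)$ up to isomorphism.

\section{Introduction}

For a domain $D$ with quotient field $K$ and $S\subseteq D$, let
$\Int(S,D)=\{f\in K[x]\mid f(S)\subseteq D\}$ and $\Int(D)=\Int(D,D)$.
Frisch \cite{Fr13} proved that $\Int(\Z)$ has a {\em full system of multisets of
lengths}: given $2\le\ell_1\le\ldots\le\ell_m$, some element has exactly $m$
essentially different factorizations, of lengths $\ell_1,\ldots,\ell_m$.
Her theorem has been extended to Dedekind domains with infinitely many maximal
ideals, all of finite index \cite{FNR}, to valuation rings of global fields
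\cite{FFW}, and, by Fadinger-Held and Windisch \cite{FW}, to Krull domains having
a prime element of finite index. Kansiime, Luambano, Nakato, Nalule and Ndayikunda
\cite{KLNNN} proved it for $\Int(M,D)$, where $M$ is a maximal ideal of a principal
ideal domain with infinite spectrum and finite residue fields. They point out that
the subsets $S\subseteq\Z$ for which it holds in $\Int(S,\Z)$ have not been
characterized.

We prove that $\Int(D)$ has a full system of multisets of lengths in each of the
following cases (Theorem~\ref{main} in section 4):
\begin{itemize}
\item[(a)] $D$ is completely integrally closed or essential, and $\Int(D)\ne D[x]$;
\item[(b)] $D$ is any domain with an invertible maximal ideal of finite index;
\item[(c)] $D$ is Noetherian and $\Int(D)$ is not integral over $D[x]$.
\end{itemize}
Case (a) applies to Krull, Pr\"ufer and GCD domains, and case (c) to all
one-dimensional Noetherian domains with a finite residue field.
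We also treat arbitrary subsets of Dedekind domains (Theorem~\ref{subsets});
in particular, $\Int(S,\Z)$ has a full system of multisets of lengths if and only
if $|S|\ge2$. One would like to assume nothing but $\Int(D)\ne D[x]$. This is
impossible, even for Noetherian and even for integrally closed $D$
(Theorem~\ref{counter} in section 6). We do not have a necessary and sufficient
condition for arbitrary domains.

Our conclusion is stronger than the one about lengths, also for $D=\Z$: we can
prescribe all the divisors of a polynomial, and how they multiply, after the model
of any element of any Krull monoid. For Krull domains $D$ no other models are
possible, by a theorem of Frisch \cite{Fr16}. For $\Z$ and many other Krull domains
we can even prescribe the monoid of all divisors of all powers of the polynomial
(Theorem~\ref{monadic} in section 5). This answers the question of Reinhart
\cite{Re} whether the sets of lengths of $\Int(\Z)$ can be explained through Krull
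monoids.

Two ideas come from earlier work. Replacing polynomials by nearby irreducible ones
goes back to \cite{Fr13}. Balancing valuations between residue classes, and the
grid in Remark~\ref{grid}, come from \cite{FFW,FW}. What is new is that we never
compute a fixed divisor. We control constant factors by the condition $f(0)=1$,
and we find the right balance on an extremal ray of a convex cone.

\medskip\noindent{\bf Notation and Conventions.}
$\N$ contains $0$, and vectors are compared coordinatewise. Monoids are commutative
and cancellative; the monoid of a domain consists of its non-zero elements. Two
factorizations into irreducibles are {\em essentially the same} if they agree up
to order and units. The {\em index} of an ideal $P$ is $|D/P|$. A domain is
{\em essential} if it is an intersection of localizations at primes that are
valuation rings. Discrete valuations have value group $\Z$. For $y\in K$ we write
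$(D:y)=\{d\in D\mid dy\in D\}$.

Elements $a$ and $a'$ of two monoids have the same {\em pattern} if there is a
bijection $\theta$ from the divisors of $a$ to the divisors of $a'$, all taken up
to units, such that $bc=d$ if and only if $\theta(b)\theta(c)=\theta(d)$. Such a
$\theta$ preserves divisibility, so it maps $1$ to $1$, $a$ to $a'$ and
irreducibles to irreducibles. It therefore induces a length-preserving bijection
between the essentially different factorizations of $a$ and those of $a'$.
We call a domain $R$ {\em universal} if every element of every Krull monoid has the
same pattern as some element of $R$.

\section{Review of Krull monoids and denominators}

This section collects elementary facts; see \cite{GHK} and \cite{CC} for background.
A monoid is Krull if, modulo units, it is isomorphic to $\N^{(\Pi)}\cap L$ for some
set $\Pi$ and some subgroup $L$ of $\Z^{(\Pi)}$. For part (i) of the first remark,
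cf.~\cite{CKO}.

\begin{remark}\label{dioph}
{\rm(i)} Modulo units, every finitely generated Krull monoid is isomorphic to
$\{n\in\N^I\mid An=0\}$, where $I$ is finite and $A$ is an integer matrix with
$Ae=0$ for some $e\in\N^I$ all of whose coordinates are positive.

{\rm(ii)} Every element of a Krull monoid has the same pattern as an element $e$,
with all coordinates positive, of a monoid $\{n\in\N^I\mid\lambda\cdot n=0\}$,
where $I$ is finite and $\lambda\in\Z^I$.
\end{remark}

\begin{proof}
Ad (i). We may take $\Pi$ finite. Then $L$ is defined by finitely many linear
equations and congruences $\ell(n)\equiv0\bmod m$, in which $\ell$ can be given
positive coefficients. Replace each congruence by an equation $\ell(n)=mn'$ in a
new variable $n'$. Then delete the coordinates that vanish on the whole monoid.

Ad (ii). Restrict $\Pi$ to the support of the given element and proceed as in (i).
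The element becomes a vector $e$ whose divisors are the $n$ with $0\le n\le e$ and
$An=0$. Delete the coordinates where $e$ vanishes. If $A_1,A_2,\ldots$ are the rows
of $A$ and $\lambda=\sum_j B^jA_j$ with $B$ a large integer, then $An=0$ is
equivalent to $\lambda\cdot n=0$ for $0\le n\le e$.
\end{proof}

\begin{remark}\label{grid}
A universal domain has a full system of multisets of lengths.
\end{remark}

\begin{proof}
Given $\ell_1,\ldots,\ell_m\ge2$, let $\Pi=\prod_j\{1,\ldots,\ell_j\}$ and let $L$
consist of the functions $\varphi(i_1,\ldots,i_m)=\sum_j\varphi_j(i_j)$ with
integer values $\varphi_j(i_j)$. The divisors of the constant function $1$ in
$\N^\Pi\cap L$ are the $\varphi\in L$ with values in $\{0,1\}$. Since
$\max\varphi-\min\varphi=\sum_j(\max\varphi_j-\min\varphi_j)$, such a $\varphi$
depends on at most one coordinate. The irreducible divisors are thus the indicator
functions of the hyperplanes $i_j=s$. Hyperplanes in different directions meet, so
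there is exactly one factorization for each direction $j$. Its length is $\ell_j$.
\end{proof}

\begin{remark}\label{vander}
If $h\in\Int(S,D)$ has degree at most $n$ and $a_0,\ldots,a_n\in S$, then
$\prod_{i<j}(a_j-a_i)\,h\in D[x]$. Consequently, if $S=D$, $y$ is a coefficient of
$h$, and $\fc=(D:y)$, then:

{\rm(i)} Every prime containing $\fc$ has index at most $n$, and so is maximal.

{\rm(ii)} $\Int(D)\subseteq D_\fq[x]$ for every prime $\fq$ of infinite index.

{\rm(iii)} There is an $N\ge1$ such that $a^N\in\fc$ for all $a\in\sqrt{\fc}$.
\end{remark}

\begin{proof}
The first statement is Cramer's rule for the Vandermonde matrix, and it gives (i)
and (ii). For (iii), assume $n\ge2$ and take $a_i=a^i$. The determinant is $a^N$,
with $N$ depending only on $n$, times factors $a^t-1$, which are units mod $\fc$.
\end{proof}

\begin{remark}\label{normal}
Let $0\in S$ and $f\in\Int(S,D)$ with $f(0)=1$. Every divisor of $f$ in $\Int(S,D)$
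is associated to exactly one polynomial with constant term $1$.
\end{remark}

\begin{proof}
The units of $\Int(S,D)$ are those of $D$, and $f=gh$ implies $g(0)h(0)=1$.
\end{proof}

\section{Lemmata for the construction}

In the first two lemmata $\fq$ is a prime ideal of $D$, $k$ is the residue field of
$D_\fq$, and a bar denotes reduction to $k$. For Krull and Noetherian domains the
case $\fq=0$, $k=K$ would be enough. We call $g\in D_\fq[x]$ {\em admissible} if
$g(0)=1$ and $\bar g$ is irreducible in $k[x]$, separable, and of the same degree
as $g$.

\begin{lemma}\label{factors}
Let $g_1,\ldots,g_m$ be admissible with distinct reductions. If $h\in D_\fq[x]$ has
constant term $1$ and divides $\prod g_i^{e_i}$ in $K[x]$, then
$h=\prod g_i^{n_i}$ with uniquely determined exponents $0\le n_i\le e_i$.
\end{lemma}

\begin{proof}
Let $W$ be a valuation ring of an algebraic closure of $K$ dominating $D_\fq$. Each
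$g_i$ is a product of factors $1-\gamma x$ with $\gamma$ integral over $D_\fq$,
hence in $W$. By our assumptions the residues of all these $\gamma$ are non-zero
and distinct. Write $h=\prod(1-\gamma x)^{n_\gamma}$. Then $1/\bar\gamma$ is a root
of $\bar h\in k[x]$ of multiplicity $n_\gamma$. Roots that are conjugate over $k$
have the same multiplicity, so $n_\gamma$ is the same for all $\gamma$ belonging to
one $g_i$.
\end{proof}

\begin{lemma}\label{approx}
Suppose that $k$ has a discrete valuation. Let $u$ be admissible, $m\ge1$ and
$d\in D\setminus\fq$. Then there are admissible $g$ with $g-u^m\in dD[x]$, and
their reductions form an infinite set.
\end{lemma}

\begin{proof}
Write $\bar u=N_{L/k}(1-\alpha x)$ with $L=k(\alpha)$. The field $L$ has a discrete
valuation, with uniformizer $\pi$, say. So it has a separable extension $E$ of
degree $m$: for $m\ge2$ adjoin a root of $X^m+\pi X+\pi$. Let $E=k(\gamma)$ with
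$\gamma\ne0$, and for $t\in k$ set
\[G_t=N_{E/k}\bigl(1-(\alpha+t\gamma)x\bigr).\]
There are finitely many fields between $k$ and $E$, and none but $E$ contains
$\alpha+t\gamma$ for two values of $t$. So for all but finitely many $t$ the
polynomial $G_t$ is irreducible and separable of degree $m\deg u$. Each polynomial
arises from only finitely many $t$.

We have $G_t-\bar u^m=tx\rho(t,x)$ for a polynomial $\rho$ in two variables over
$k$. Let $A=D/\fq$, which is infinite because $k$ is, and let $0\ne\delta\in A$
clear the denominators of $\rho$. For the infinitely many $t\in\bar d\delta A$ we
get $G_t=\bar u^m+\bar d\,x\,\bar r(x)$ with $r\in D[x]$ of degree less than
$m\deg u$. Take $g=u^m+dxr(x)$.
\end{proof}

\begin{lemma}\label{cone}
Let $\Lambda$ be a submonoid of $\N^{r+1}$ containing a vector $(w_0,\ldots,w_r)$
with $w_0>0$. Suppose that, for some constant $C$, we have $w_0\le Cw_j$ for all
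$w\in\Lambda$ and all $j$. Then for every $T\ge1$ there is a $w\in\Lambda$, with
all coordinates positive, such that for $t\in\{0,\ldots,T\}^{r+1}$
\[(t_jw_j)_j\in\Lambda\ \text{ and }\ ((T-t_j)w_j)_j\in\Lambda
\quad\Longleftrightarrow\quad t_0=\ldots=t_r.\]
\end{lemma}

\begin{proof}
The implication from right to left holds for every $w\in\Lambda$. Let $\Gamma$ be
the closure in $\mathbb R^{r+1}$ of $\{w/m\mid w\in\Lambda,\ m\ge1\}$, a closed
convex cone. The points of $\Gamma$ with coordinate sum $1$ form a compact convex
set, which is the convex hull of its extreme points. So there is an extreme point
$\xi$ with $\xi_0>0$. By hypothesis $\xi_j>0$ for all $j$.

Choose a sequence of non-zero $w\in\Lambda$ such that $w/\sum_jw_j$ tends to $\xi$.
Almost all of them have positive coordinates. If infinitely many violate the
implication from left to right, then infinitely many do so with the same
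non-constant $t$. In the limit, $(t_j\xi_j)_j$ and $((T-t_j)\xi_j)_j$ lie in
$\Gamma$. Their sum is $T\xi$, so both are multiples of the extreme point $\xi$.
As no $\xi_j$ is zero, $t$ is constant, a contradiction.
\end{proof}

The next lemma plays the role of the tuples of arrays in \cite{FFW,FW}.

\begin{lemma}\label{weights}
Let $I$ be finite, $\lambda\in\Z^I$, and $e\in\N^I$ with all $e_i>0$. There is a
$\mu\in\N^I$ with $\mu_i>|\lambda_i|$ for all $i$ such that, for integer vectors
$0\le n,n'\le e$,
\[(\mu+\lambda)\cdot n=\mu\cdot n'\quad\Longleftrightarrow\quad
n=n'\ \text{ and }\ \lambda\cdot n=0.\]
\end{lemma}

\begin{proof}
Let the coordinates of $\mu'$ be distinct powers of an integer greater than all
$e_i$, so that $n\mapsto\mu'\cdot n$ is injective for $0\le n\le e$. Set
$\mu=B\mu'$ with an integer $B>\sum|\lambda_i|e_i$. The equation on the left gives
$B\,|\mu'\cdot(n-n')|=|\lambda\cdot n|<B$, so both sides vanish.
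\end{proof}

From now on, given $b_1,\ldots,b_r\in D$, we write
\[\Phi(x)=x(1-b_1x)\cdots(1-b_rx).\]
If the $b_j$ represent the non-zero residue classes of a maximal ideal $P$, then
$\Phi(D)\subseteq P$.

\begin{lemma}\label{principal}
Let $D$ be completely integrally closed or essential, with $\Int(D)\ne D[x]$. Then
there are a maximal ideal $P$ of finite index, representatives $b_1,\ldots,b_r$ of
its non-zero residue classes, and $y\in K$, such that $yPD_P=D_P$ and
$y\Phi\in\Int(D)$.
\end{lemma}

\begin{proof}
Let $y_0\notin D$ be a coefficient of a polynomial in $\Int(D)$ and
$\fc_0=(D:y_0)$. By Remark~\ref{vander}(i) there is a prime $P_0\supseteq\fc_0$ of
largest possible index, say $r+1$. Let $b_1,\ldots,b_r$ represent its non-zero
residue classes, and set $\Delta=\prod_jb_j\prod_{i<j}(b_i-b_j)$. As $D/\fc_0$ is
zero-dimensional, $\Delta^m(1-t\Delta)\in\fc_0$ for some $m\ge1$ and $t\in D$.

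Let $y_1=\Delta^my_0$ and $J=\sqrt{(D:y_1)}$. Then $J$ contains $\fc_0$ and
$1-t\Delta$. Also $J\subseteq P_0$, because $\Delta\notin P_0$; so $y_1\notin D$.
Every prime containing $J$ omits $\Delta$ and has index at most $r+1$, so the $b_j$
represent its non-zero residue classes. Hence $\Phi(D)\subseteq J$.

By Remark~\ref{vander}(iii) there is an $N$ with $a^Ny_1\in D$ for all $a\in J$.
For $a_1,\ldots,a_N\in J$ this gives
$(a_1\cdots a_Ny_1)^N=\prod_i(a_i^Ny_1)\in D$. Since $D$ is integrally closed,
$J^Ny_1\subseteq D$. Take $N'\ge1$ minimal with $J^{N'}y_1\subseteq D$ and choose
$y\in J^{N'-1}y_1$ outside $D$. Then $yJ\subseteq D$, so $y\Phi\in\Int(D)$.

Every prime $P\supseteq J$ is minimal over the radical ideal $J$. Thus $JD_P=PD_P$
and $yPD_P\subseteq D_P$. It remains to find one such $P$ for which equality holds.
If $D$ is completely integrally closed, then $yJ\not\subseteq J$, as $J\ne0$ and
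$y\notin D$. So $yJ\not\subseteq P$ for some prime $P\supseteq J$, and this $P$
will do. If $D$ is essential, choose $P$ such that $D_P$ is a valuation ring not
containing $y$. Then $P\supseteq(D:y)\supseteq J$ and $1/y\in PD_P$.
\end{proof}

\section{Constructing polynomials with prescribed divisors}

The mechanism of the construction is already visible in $\Int(\Z)$.

\begin{example}
Let $u_0=1+x/2$ and $u_1=1-x$. Then $u_0^au_1^b\in\Int(\Z)$ if and only if $a\le b$.
\end{example}

\begin{proof}
Both $u_0u_1$ and $u_1$ are integer-valued, and the value at $-1$ is $2^{b-a}$.
\end{proof}

So the divisors of $u_0^Tu_1^T$ are, up to sign, the $u_0^au_1^b$ with $a=b$. If we
group the factors into powers of $u_0$ and $u_1$ and replace each power by a nearby
irreducible polynomial, the divisors become the solutions of a linear equation of
our choice. Over a general domain we do not know exactly which products are
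integer-valued, but Lemma~\ref{cone} makes it unnecessary to know.

\begin{theorem}\label{criterion}
Let $0\in S\subseteq D$, $R=\Int(S,D)$, and let $\fq$ be a prime of $D$ with
$R\subseteq D_\fq[x]$. Let $v$ be a discrete valuation of the residue field $k$ of
$D_\fq$, regarded as a map $D_\fq\to\Z\cup\{\infty\}$, that is non-negative on $D$.
Suppose there are $y\in D_\fq$, $b_1,\ldots,b_r\in D$ and $c_1,\ldots,c_r\in S$,
with $r\ge1$, such that

{\rm(i)} $v(y)<0$ and $y\Phi^N\in R$ for some $N\ge1$;

{\rm(ii)} $0<v(1-b_jc_j)<\infty$ for all $j$, and $v(1-b_lc_j)=0$ for $l\ne j$.

\noindent Then $R$ is universal.
\end{theorem}

\begin{proof}
Since $D[x]\subseteq R$, we may increase $N$ and assume that it is a prime, different
from the characteristic of $k$, that does not divide $v(y)$. Set
\[u_0=1+yx^N,\qquad u_j=1-b_jx\quad(1\le j\le r).\]
The roots of $\bar u_0$ have value $-v(y)/N$ under any extension of $v$, so
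$\bar u_0$ is irreducible. By (ii), $v(b_j)=v(c_j)=0$. Hence all $u_j$ are
admissible. Consider the monoid
\[\Lambda=\{w\in\N^{r+1}\mid u_0^{w_0}\cdots u_r^{w_r}\in R\}.\]
It contains $(1,N,\ldots,N)$, because
$u_0(u_1\cdots u_r)^N=(u_1\cdots u_r)^N+y\Phi^N$. For $w\in\Lambda$ and $j\ge1$,
evaluation at $c_j$ gives
\[w_0\,v(y)+w_j\,v(1-b_jc_j)\ge0.\]
So $\Lambda$ satisfies the hypotheses of Lemma~\ref{cone}.

Now let a pattern be given by $I$, $\lambda$ and $e$ as in Remark~\ref{dioph}(ii).
We may assume $I\ne\emptyset$. Take $\mu$ from Lemma~\ref{weights} and define
positive integers
\[m_{i0}=\mu_i+\lambda_i,\qquad m_{ij}=\mu_i\quad(i\in I,\ 1\le j\le r).\]
As $\lambda\cdot e=0$, the sum $T=\sum_im_{ij}e_i$ does not depend on $j$. For this
$T$ take $w$ from Lemma~\ref{cone}.

Choose $d\in D\setminus\fq$ such that $d\,u_j^{m_{ij}w_j}\in D[x]$ for all $i,j$,
and let $E=(r+1)\sum_ie_i$. By Lemma~\ref{approx} there are admissible polynomials
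$g_{ij}$ $(i\in I,\ 0\le j\le r)$ with distinct reductions such that
\[g_{ij}-u_j^{m_{ij}w_j}\in d^ED[x].\]
For exponents $0\le n_{ij}\le e_i$ put $t_j=\sum_im_{ij}n_{ij}$. Write each $g_{ij}$
as $u_j^{m_{ij}w_j}$ plus an error and expand $\prod g_{ij}^{n_{ij}}$. Every term
other than $\prod_ju_j^{t_jw_j}$ is a product of one factor from $d^ED[x]$ and fewer
than $E$ factors from $d^{-1}D[x]$. It therefore lies in $D[x]\subseteq R$, and we
obtain
\begin{equation}\label{member}
\prod_{i,j}g_{ij}^{n_{ij}}\in R\quad\Longleftrightarrow\quad(t_jw_j)_j\in\Lambda.
\end{equation}

Let $G_i=\prod_{j=0}^rg_{ij}$ and $f=\prod_{i\in I}G_i^{e_i}$. Then $f(0)=1$, and
$f\in R$ by (\ref{member}). By Remark~\ref{normal} and Lemma~\ref{factors}, every
divisor of $f$ in $R$ is associated to a unique product $h=\prod g_{ij}^{n_{ij}}$
with $0\le n_{ij}\le e_i$. Such a product is a divisor in $R$ precisely when $h$ and
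$f/h$ both lie in $R$. By (\ref{member}) and the choice of $w$, this happens if and
only if $t_0=\ldots=t_r$. By Lemma~\ref{weights}, that means that $n_{ij}=n_i$ is
independent of $j$ and $\lambda\cdot n=0$.

Up to units, the divisors of $f$ are thus the distinct polynomials
\[\prod_{i\in I}G_i^{n_i},\qquad 0\le n\le e,\quad\lambda\cdot n=0,\]
and multiplying them corresponds to adding exponents. So $f$ has the same pattern
as $e$.
\end{proof}

\begin{theorem}\label{main}
Let $D$ be a domain satisfying one of the following:

{\rm(a)} $D$ is completely integrally closed or essential, and $\Int(D)\ne D[x]$;

{\rm(b)} $D$ has an invertible maximal ideal of finite index;

{\rm(c)} $D$ is Noetherian and $\Int(D)$ is not integral over $D[x]$.

\noindent Then $\Int(D)$ is universal. In particular, for all
$2\le\ell_1\le\ldots\le\ell_m$ it contains a polynomial with exactly $m$ essentially
different factorizations, of lengths $\ell_1,\ldots,\ell_m$.
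\end{theorem}

\begin{proof}
In each case we find $\fq$, $v$ and $y$ such that $P=\{a\in D\mid v(a)>0\}$ has
finite index and condition (i) of Theorem~\ref{criterion} holds, with $S=D$ and with
the $b_j$ representing the non-zero residue classes of $P$.

Ad (a) and (b). The conclusion of Lemma~\ref{principal} holds in case (b) as well:
if $P$ is the given ideal, take $y\in P^{-1}$ with $yP\not\subseteq P$. So in both
cases $\pi=1/y$ generates $PD_P$. Every element of $D_P$ outside
$\fq'=\bigcap_n\pi^nD_P$ is a unit times a power of $\pi$. Hence $\fq'$ is prime and
$D_P/\fq'$ is a discrete valuation ring with uniformizer $\pi$. Let $v$ be its
valuation and $\fq=\fq'\cap D$. Then $y\in D_\fq$ and $v(y)=-1$. As $D/\fq$ is
infinite, $\Int(D)\subseteq D_\fq[x]$ by Remark~\ref{vander}(ii).

Ad (c). Take $\fq=0$. Some polynomial in $\Int(D)$ has a coefficient $y_0$ outside
the integral closure of $D$, which is a Krull domain by the Mori--Nagata theorem.
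So $v(y_0)<0$ for some discrete valuation $v$ of $K$ that is non-negative on $D$.
Its center $P$ contains $\fc=(D:y_0)$. By Remark~\ref{vander}(i), $P$ has finite
index and $D/\fc$ is Artinian. Hence $dP^N\subseteq\fc$ for some $d\in D\setminus P$
and some $N\ge1$. Then $y=dy_0$ satisfies $v(y)<0$ and $y\Phi^N\in\Int(D)$.

In all cases choose $c_j\in D$ with $b_jc_j\equiv1\bmod P$. If $1-b_jc_j\in\fq$, add
an element of $P\setminus\fq$ to $c_j$. Then (ii) holds too, and
Theorem~\ref{criterion} and Remark~\ref{grid} finish the proof.
\end{proof}

\begin{corollary}
Let $D$ be a Krull domain.

{\rm(i)} If $\Int(D)\ne D[x]$, then the patterns of the non-zero elements of
$\Int(D)$ are exactly those of the elements of Krull monoids.

{\rm(ii)} All finite non-empty sets of integers greater than $1$ are sets of lengths
in $\Int(D)$ if and only if $\Int(D)\ne D[x]$ or the class group of $D$ is infinite.
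\end{corollary}

\begin{proof}
Krull domains are completely integrally closed. For non-zero $f\in\Int(D)$, the
divisors of the powers of $f$ form a Krull monoid \cite{Fr16}. This gives (i).
For (ii) there remains the case $\Int(D)=D[x]$. This is a Krull domain with the same
class group $G$ as $D$, and every class contains a prime divisor
\cite[Theorem~14.3]{Fo}. If $G$ is infinite, all the sets in question are therefore
sets of lengths by Kainrath's theorem \cite{Ka}. If $G$ is finite, an irreducible
element has at most $|G|$ prime divisors, counted with multiplicity, so $\{2,n\}$ is
not a set of lengths for $n>2|G|$.
\end{proof}

\begin{corollary}
Let $D$ be Noetherian. If $D$ has a height-one prime of finite index, then $\Int(D)$
is universal. This is the case whenever $D$ is one-dimensional, or more generally
Cohen--Macaulay, and $\Int(D)\ne D[x]$.
\end{corollary}

\begin{proof}
Let $P$ be such a prime and $0\ne s\in P$. Then $dP^N\subseteq sD$ for some
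$d\notin P$ and $N\ge1$, so $(d/s)\Phi^N\in\Int(D)$. Its coefficient $d/s$ lies in no
valuation ring dominating $D_P$, and so is not integral over $D$. Thus (c) holds.

If $D$ is Cohen--Macaulay and $a/s\notin D$ is a coefficient of a polynomial in
$\Int(D)$, then $(D:a/s)$ lies in an associated prime of $sD$. That prime has height
one, and it has finite index by Remark~\ref{vander}(i).
\end{proof}

\begin{theorem}\label{subsets}
Let $D$ be a Dedekind domain, not a field, and $S\subseteq D$ with $|S|\ge2$. For a
maximal ideal $P$, let $\delta_P$ be the largest exponent such that $S$ lies in a
single residue class mod $P^{\delta_P}$. If, for some $P$, the set $S$ meets only
finitely many classes mod $P^{\delta_P+1}$, then $\Int(S,D)$ is universal. Otherwise
$\Int(S,D)$ is a Krull domain.
\end{theorem}

\begin{proof}
After a translation, $0\in S$. For each $P$ choose $\theta_P\in K$ with
$v_P(\theta_P)=-\delta_P$ and $v_Q(\theta_P)\ge0$ for all maximal ideals $Q\ne P$.
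Then $\theta_PS$ is contained in $D$ but not in $P$, and
$g(x)\mapsto g(\theta_Px)$ is an isomorphism from $\Int(\theta_PS,D)$ to $\Int(S,D)$.

Suppose that $\theta_PS$ meets only finitely many classes mod $P$. Let
$c_1,\ldots,c_r\in\theta_PS$ represent the non-zero classes among them. Choose
$b_j\in D$ with $0\ne1-b_jc_j\in P$, and $y\in P^{-1}\setminus D$.
Theorem~\ref{criterion} applies to $\theta_PS$, with $\fq=0$, $v=v_P$ and $N=1$.

Otherwise Remark~\ref{vander} gives $\Int(S,D_P)=D_P[\theta_Px]$ for every $P$. So
$\Int(S,D)$ is the intersection of $K[x]$ with the discrete valuation rings of the
Gauss valuations $\sum a_ix^i\mapsto\min_i(v_P(a_i)+i\delta_P)$. This family has
finite character, since $\delta_P=0$ for almost all $P$.
\end{proof}

\begin{corollary}
For $S\subseteq\Z$, the ring $\Int(S,\Z)$ has a full system of multisets of lengths
if and only if $|S|\ge2$.
\end{corollary}

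\begin{proof}
For $|S|\le1$ the ring is isomorphic to $\Q[x]$ or $\Z+x\Q[x]$. In these rings no
element has two essentially different factorizations.
\end{proof}

\section{Constructing prescribed monadic submonoids}

For non-zero $f\in\Int(D)$, the {\em monadic submonoid} $[\![f]\!]$ consists of all
divisors in $\Int(D)$ of all powers of $f$. If $D$ is a Krull domain, Frisch
\cite{Fr16} showed that $[\![f]\!]$ has a divisor homomorphism to some $\N^m$. Modulo
units it is therefore a finitely generated Krull monoid. Reinhart \cite{Re} computed
the class groups of several families of these monoids. We prove the converse of
Frisch's result. The assumption on $K$ below is automatic unless $D$ is a discrete
valuation ring, and it holds for all global fields. We make no claim about complete
discrete valuation rings here.

\begin{theorem}\label{monadic}
Let $D$ be a Krull domain with $\Int(D)\ne D[x]$, and suppose that $K$ has at least
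two discrete valuations. Then every finitely generated Krull monoid is, modulo units,
isomorphic to $[\![f]\!]$ for some $f\in\Int(D)$.
\end{theorem}

\begin{proof}
By Remark~\ref{vander}(ii), $D$ has a height-one prime $P$ of finite index. Let $v$
be its valuation and $\pi$ a uniformizer. Let the monoid be given by $I$, $A$ and $e$
as in Remark~\ref{dioph}(i). Choose $s$ such that $|D/P^s|$ exceeds the number of
rows of $A$, and let $\mathcal A\ni0$ be a complete system of residues mod $P^s$.
After adding zero rows we may index the rows of $A$ by $\mathcal A$, with row $0$
equal to zero. Take an integer $\mu>\max|A_{ai}|$ and set
\[\gamma_i(x)=\prod_{a\in\mathcal A}
\bigl((x-a)^{2\mu}-\pi^{2\mu(s-1)+\mu+A_{ai}}\bigr)\qquad(i\in I).\]
Let $c\in D$ with $c\equiv a_0\bmod P^s$, where $a_0\in\mathcal A$. At $c$, the factor
belonging to $a_0$ has value $2\mu(s-1)+\mu+A_{a_0i}$, and the factor belonging to
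$a\ne a_0$ has value $2\mu\,v(a_0-a)$. The sum $\sum_{a\ne a_0}v(a_0-a)$ is independent
of $a_0$, by translation in $D/P^s$. Hence $v(\gamma_i(c)/\gamma_i(0))=A_{a_0i}$.

Let $v'\ne v$ be a second discrete valuation. If $D\ne D_P$, we take it to be that of
a height-one prime $P'\ne P$. Every $\xi\in K$ can be approximated $v$-adically by
infinitely many $\xi'$ that satisfy $v'(\xi')=1$ and lie in $D_Q$ for all height-one
primes $Q\ne P$. If $D=D_P$, this is weak approximation. Otherwise the approximation
theorem for Krull domains gives a $\theta$ in all these $D_Q$ with $v'(\theta)=1$ and
$v(\theta)\le v(\xi)$. As $P$ is maximal, there are infinitely many $\delta\in D$,
arbitrarily close to $\xi/\theta\in D_P$, with $\delta\equiv1\bmod P'$. Take
$\xi'=\theta\delta$.

Approximate in this way the coefficients of $x,x^2,\ldots,x^{\deg\gamma_i}$ in
$\gamma_i/\gamma_i(0)$, with errors of value greater than $\mu$. We obtain distinct
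polynomials $g_i$ with $g_i(0)=1$, lying in $D_Q[x]$ for all $Q\ne P$, such that
$v(g_i(c))=A_{a_0i}$ whenever $c\equiv a_0\bmod P^s$. They are irreducible in $K[x]$,
because their reciprocal polynomials are Eisenstein for $v'$. For $n\in\N^I$ it
follows that
\[\prod_ig_i^{n_i}\in\Int(D)\quad\Longleftrightarrow\quad An\ge0.\]
Let $f=\prod_ig_i^{e_i}$. By Remark~\ref{normal}, the divisors of $f^m$ are, up to
units, the $\prod_ig_i^{n_i}$ with $0\le n\le me$, $An\ge0$ and $A(me-n)\ge0$. Since
$Ae=0$, the last two conditions say that $An=0$. Every $n\in\N^I$ satisfies $n\le me$
for large $m$, which completes the proof.
\end{proof}

\begin{corollary}
Modulo units, the monadic submonoids of $\Int(\Z)$ are exactly the finitely generated
Krull monoids.
\end{corollary}

\section{No extension to arbitrary domains}

In Theorem~\ref{main}, the hypothesis in (c) cannot be weakened to $\Int(D)\ne D[x]$,
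and in (a) it is not enough that $D$ be integrally closed. The examples are pullbacks
of a familiar kind. The arguments are in the spirit of the theory of C-monoids
\cite{GHK}, but we give them directly.

\begin{theorem}\label{counter}
Let $B$ be one of the polynomial rings $\F_4[s,t]$ and $\F_2[z,s,t]$, let $Q=(s,t)B$
and $D=\F_2+Q$. Then $D$ is Noetherian in the first case and integrally closed in the
second. In both cases $\Int(D)\ne D[x]$, but for $n>96$ no element of $\Int(D)$ has
set of lengths $\{2,n\}$.
\end{theorem}

\begin{proof}
In the first case $B$ is a finite $D$-module, so $D$ is Noetherian by the Artin--Tate
lemma. In the second, $D$ is integrally closed because $B$ is, and because $\F_2$ is
integrally closed in $B/Q=\F_2[z]$.

A height-one prime $\fp$ of $B$ does not contain $Q$. So $D/(\fp\cap D)$ has the same
quotient field as $B/\fp$, and is infinite. By Remark~\ref{vander}(ii),
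$\Int(D)\subseteq\bigcap_\fp B_\fp[x]=B[x]$. For $h\in B[x]$ let
$\varphi(h)\in(B/Q)^2$ be the residue of $(h(0),h(1))$. Then
\[\Int(D)=\{h\in B[x]\mid\varphi(h)\in\F_2^2\}.\]
This ring contains $(x^2-x)B$ and so differs from $D[x]$. The only unit of $B[x]$ in
it is $1$, so it is atomic. Below, {\em prime factors} are taken in the factorial ring
$B[x]$ and counted with multiplicity.

Let $B=\F_4[s,t]$. If $U\in\Int(D)$ is a product of more than $48$ primes, then four
of them have the same image $\sigma\in\F_4^2$. As $\sigma^3\in\F_2^2$ and
$\sigma^4=\sigma$, the product of three of these is a proper divisor of $U$ in
$\Int(D)$. So a product of two irreducibles has at most $96$ prime factors, and no
factorization of length greater than $96$.

Let $B=\F_2[z,s,t]$. A product in $\F_2[z]$ lies in $\F_2$ if and only if some factor
is $0$ or all factors are $1$. We call the two components of $\varphi(p)$ the
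{\em entries} of $p$, and we call a prime {\em plain} if both its entries are in
$\F_2$. Let $U$ be irreducible in $\Int(D)$.

First, $U$ has at most two plain prime factors. Indeed, if $p\ne U$ is one of them,
then $U/p\notin\Int(D)$, so in one of the two positions $p$ is the only prime factor
with entry $0$. Secondly, for $i=1,2$, some prime factor of $U$ is plain or has $i$-th
entry $0$. Indeed, if no $i$-th entry is $0$, then they are all $1$, and some prime
factor has its other entry in $\F_2$.

Now let $f$ be a product of two irreducibles, so that $f$ has at most four plain prime
factors. We claim that every divisor $W$ of $f$ in $\Int(D)$ has a factorization of
length at most $8$. If, for some $i$, at most three prime factors of $W$ have $i$-th
entry $0$, then all factorizations of $W$ have length at most $7$. Otherwise choose
four members $p_1,p_1',p_2,p_2'$ of the list of prime factors of $W$ such that $p_i$
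and $p_i'$ have $i$-th entry $0$. Let $X$ be the product of $p_1p_2$ and of those
remaining prime factors whose second entry is not in $\F_2$, and let $X'=W/X$. Both
lie in $\Int(D)$, since $\varphi(X)=\varphi(X')=(0,0)$. At most two prime factors of
$X$ have second entry in $\F_2$. At most six prime factors of $X'$ have first entry in
$\F_2$, namely $p_1'$, $p_2'$ and the plain ones. So the factorizations of $X$ and $X'$
have lengths at most $2$ and $6$, which proves the claim.

If $f=V_1\cdots V_n$ is a factorization with $n\ge3$, apply the claim to
$W=V_3\cdots V_n$. It shows that $f$ also has a factorization of length between $3$
and $10$. So the set of lengths of $f$ is not $\{2,n\}$ for any $n>10$.
\end{proof}

\end{document}
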